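\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[The Yano-Obata conjecture without a metric]{Proof of the Yano-Obata
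conjecture for arbitrary c-projective structures on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A c-projective structure is a class of torsion-free complex connections with
common $J$-planar curves. We prove the Yano-Obata conjecture in complex
dimension two without assuming that the class contains a Levi-Civita
connection: on a compact complex surface, K\"ahler or not, the full automorphism
group of a smooth c-projective structure preserves a connection from the class,
the only exception being $\C P^2$ with its standard structure. The main step is
a pointwise inequality, opposite to that of Bogomolov, Miyaoka and Yau, which
holds whenever the group is non-compact. It also shows that on a surface with
$c_1^2\ne 3c_2$ the biholomorphisms preserving any given smooth linear
connection form a compact group.
\end{abstract}

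\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions and description of results}

Let $(M,J)$ be a connected complex manifold of complex dimension at least two.
Connections and tensors are of class $C^\infty$; they need not be holomorphic or
real-analytic. A connection $\nabla$ on $TM$ is \emph{complex} if $\nabla J=0$.
Two torsion-free complex connections are \emph{c-projectively equivalent} if
\begin{equation}\label{eq:change}
\hat\nabla_XY-\nabla_XY=\Upsilon(X)Y+\Upsilon(Y)X
\end{equation}
for a $(1,0)$-form $\Upsilon$, where $i$ acts on $TM$ as $J$. Geometrically, this
says that they have the same \emph{$J$-planar curves}, i.e., curves whose
acceleration is a complex multiple of the velocity. An equivalence class
$[\nabla]$ is a \emph{c-projective structure}. We write
\[
G=\Aut(M,J,[\nabla])
\]
for the group of biholomorphisms preserving the class, with the $C^\infty$
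topology. A subgroup of $G$ is \emph{essential} if it preserves no connection
from $[\nabla]$, and a vector field is essential if its flow is.

The basic example is the \emph{standard} structure on $\C P^n$, given by the
Fubini-Study connection. Here $G=\PGL(n+1,\C)$. This group is essential: it
contains the map $z\mapsto z/(1+z^1)$, which has the same $1$-jet at the origin
as the identity, whereas an affine map is determined by its $1$-jet.

The Yano-Obata conjecture singles out this example among the structures that
come from K\"ahler metrics. It says that on any other closed K\"ahler manifold a
vector field preserving the class preserves the Levi-Civita connection. It was
proved for positive definite metrics by Matveev and Rosemann \cite{MR}, for
surfaces of any signature by Bolsinov, Matveev, Mettler and Rosemann
\cite{BMMR}, and in all dimensions and signatures by Bolsinov, Matveev and
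Rosemann \cite{BMR}. Calderbank, Eastwood, Matveev and Neusser \cite{CEMN}
treated complete positive definite metrics. Each of these proofs studies the
action of the flow on the finite-dimensional space of compatible metrics. For a
general c-projective structure there is no compatible metric, and no member of
the class is distinguished. The question then becomes whether $G$ can be
essential. Our first result answers it for surfaces.

\begin{thm}[Yano-Obata conjecture without a metric]\label{thm:YO}
Let $[\nabla]$ be a c-projective structure on a compact connected complex surface
$(M,J)$. Then $G$ preserves a connection from $[\nabla]$, unless $(M,J,[\nabla])$
is isomorphic to $\C P^2$ with the standard structure.
\end{thm}

In particular, only the standard $\C P^2$ has an essential vector field. The
theorem concerns the whole group $G$, which may be discrete. It also covers the
non-K\"ahler surfaces, including those of class VII that have not been
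classified.

The model for such a statement is the theorem of Lelong-Ferrand and Obata
\cite{Ferrand,Obata} on Riemannian conformal structures. Frances \cite{Fr07}
extended it to all parabolic geometries of real rank one. In higher rank,
statements of this type often fail, see \cite{Fr15,CCM,Erickson,Aldape}, and
c-projective surfaces are geometries of rank two. The closest published result
on non-metric c-projective structures that we know is local. Melnick and Neusser
\cite{MN}, following Nagano and Ochiai \cite{NO} in the projective case, proved
flatness near a point at which a non-trivial flow of automorphisms has trivial
$1$-jet. For closed surfaces, Theorem~\ref{thm:YO} shows that a single
non-trivial automorphism with such a point already forces the standard $\C P^2$.

For most surfaces we obtain more than an invariant connection.

\begin{thm}\label{thm:compact}
Let $[\nabla]$ be a c-projective structure on a compact connected complex surface
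$M$ such that $G$ is non-compact. Then $c_1^2(M)=3c_2(M)$, and $M$ is one of the
following:
\begin{enumerate}
\item $\C P^2$, with $[\nabla]$ the standard structure;
\item a Hopf surface or an Inoue surface;
\item a minimal surface of Kodaira dimension $0$ or $1$ with $c_2=0$.
\end{enumerate}
\end{thm}

Throughout, Inoue surfaces are those with $b_2=0$ constructed in \cite{Inoue}.
Theorem~\ref{thm:compact} has a consequence in which c-projective geometry does
not appear.

\begin{cor}\label{cor:any}
Let $M$ be a compact connected complex surface with $c_1^2\ne3c_2$, and let $D$
be any smooth linear connection on its real tangent bundle. Then the
biholomorphisms of $M$ that preserve the unparameterised geodesics of $D$ form a
compact group. For K3 and Enriques surfaces this group is finite.
\end{cor}

This applies, for instance, to all rational surfaces except $\C P^2$. It may be
compared with Gromov's theorem \cite{Gromov} that the automorphism group of a
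real-analytic connection and volume form on a closed simply connected manifold
has finitely many components. The corollary needs neither analyticity nor an
invariant volume form.

Two examples show that the conclusion of Theorem~\ref{thm:YO} cannot be
strengthened in the obvious ways.

\begin{ex}
Let $E$ be an elliptic curve and $\varphi:E\to\C$ a non-constant smooth function.
On $E\times E$ take the connection whose only non-zero Christoffel symbol is
$\Gamma^2_{11}=\varphi(z^1)$. It is invariant under
$(z^1,z^2)\mapsto(z^1,z^2+z^1)$, so $G$ is non-compact. The invariant $W$ of
\S\ref{ssec:theta} has the entry $\bar\D\varphi\wedge\dd z^1\not\equiv0$, so the
structure is not locally standard. Thus non-compactness of $G$ does not imply
flatness.
\end{ex}

\begin{ex}
The group $\GL(2,\C)$ acts on the Hopf surface
$(\C^2\setminus\{0\})/\langle 2\,\Id\rangle$ and preserves its flat connection.
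The map $\diag(2,1)$ has a fixed point with Jacobian $2$. Thus ``connection''
cannot be replaced by ``volume form''.
\end{ex}

Our results are confined to complex dimension two. Both the sign computation
behind Theorem~\ref{thm:ineq} below and the classification of surfaces are
specific to this dimension, and we do not settle the question for general
c-projective structures in higher dimensions.

\subsection{Main idea}\label{ssec:idea}

Without a metric, one needs another source of invariant objects. We use the
Chern-Weil form
\begin{equation}\label{eq:theta}
\Theta=\frac1{8\pi^2}\re\bigl(\tr R\wedge\tr R-3\tr(R\wedge R)\bigr).
\end{equation}
Here $R$ is the curvature of a connection from the class and $\tr$ is the complex
trace. The integral of $\Theta$ is $c_1^2-3c_2$. For exactly this combination of
Chern numbers, the form depends only on $[\nabla]$. In the holomorphic setting,
the role of this combination goes back to Gunning \cite{Gunning} and to Kobayashi
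and Ochiai \cite{KO}, who deduced $c_1^2=3c_2$ from the existence of a
holomorphic projective connection.

Smooth c-projective structures exist on every surface, so by themselves they
impose no condition on Chern numbers. A non-compact automorphism group does. We
orient $M$ by $J$.

\begin{thm}\label{thm:ineq}
Let $[\nabla]$ be a c-projective structure on a compact connected complex surface.
If $G$ is non-compact, then $\Theta\ge0$ at every point. In particular,
$c_1^2\ge3c_2$.
\end{thm}

The reason is as follows. On the set where $\Theta<0$, the form $-\Theta$ is an
invariant volume form of finite mass, and it selects an invariant connection.
Recurrence forces the curvature of this connection to have a non-compact
stabiliser, and this in turn makes the connection locally symmetric. A short
computation then gives $\Theta\ge0$, a contradiction.

The passage from recurrence to non-compact stabilisers is a standard device of
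Gromov and Zimmer \cite{Gromov,Zimmer}. Vanishing of invariant tensors for
reasons of weight is familiar from work on Anosov flows \cite{Kanai,BFL}. What
makes these tools effective here is the sign, since most surfaces satisfy
$c_1^2<3c_2$. The few classes that remain can be examined directly.

\subsection{Structure of the paper}

In \S\ref{sec:canonical} we relate connections in the class to volume forms,
prove the invariance of $\Theta$, and recall a compactness criterion for
automorphisms. Theorem~\ref{thm:ineq} is proved in \S\ref{sec:ineq}; the linear
algebra needed there is collected in Appendix~\ref{app}. In \S\ref{sec:YO} we
treat the surfaces with $c_1^2\ge3c_2$ and deduce Theorems~\ref{thm:YO}
and~\ref{thm:compact} and Corollary~\ref{cor:any}.

\section{Canonical objects of a c-projective surface}\label{sec:canonical}

From now on $\dim_\C M=2$, and repeated indices are summed. In holomorphic
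coordinates, a torsion-free complex connection is given by smooth complex
functions $\Gamma^i_{jk}=\Gamma^i_{kj}$ through
\[
\nabla_{\D_j}\D_k=\Gamma^i_{jk}\D_i,\qquad \nabla_{\bar\D_j}\D_k=0 .
\]
The change \eqref{eq:change} adds $\Upsilon_j\delta^i_k+\Upsilon_k\delta^i_j$ to
$\Gamma^i_{jk}$.

\subsection{Connections and volume forms}

By a volume form we mean a smooth positive $4$-form.

\begin{lem}\label{lem:volume}
For each volume form $\mu$ on a c-projective surface there is a unique connection
$\nabla^\mu\in[\nabla]$ with $\nabla^\mu\mu=0$. It is preserved by every
automorphism that multiplies $\mu$ by a constant.
\end{lem}

\begin{proof}
Write $\mu$ as $m$ times the coordinate volume form and put
$\gamma=\Gamma^k_{jk}\dd z^j$. Then
$\nabla\mu=(\dd\log m-\gamma-\bar\gamma)\otimes\mu$, which vanishes if and only
if $\gamma=\D\log m$. The change \eqref{eq:change} replaces $\gamma$ by
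$\gamma+3\Upsilon$, so exactly one $\Upsilon$ achieves this. By uniqueness the
local solutions agree on overlaps, and the second assertion follows as well.
\end{proof}

\subsection{The form $\Theta$}\label{ssec:theta}

Let $\theta$ be the column with entries $\dd z^1,\dd z^2$, and let $\omega$ be the
matrix with entries $\omega^i_k=\Gamma^i_{jk}\dd z^j$. The curvature is
$R=\dd\omega+\omega\wedge\omega$. The entries of $\omega$ have type $(1,0)$ and
$\omega\wedge\theta=0$. Hence
\begin{equation}\label{eq:bianchi}
R\ \text{ has no $(0,2)$-part},\qquad R\wedge\theta=0 .
\end{equation}
An \emph{algebraic curvature tensor} on a two-dimensional complex vector space
$T$ is an $\mathrm{End}_\C(T)$-valued $2$-form satisfying \eqref{eq:bianchi},
where $\theta$ is the dual basis of a complex basis. Formula \eqref{eq:theta}
assigns to it a real $4$-form $\Theta(R)$ on $T$.

For a row $S=(S_1,S_2)$ of complex $1$-forms, set
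\[
s=S_k\wedge\theta^k,\qquad E(S)=s\,\Id-\theta\wedge S .
\]

\begin{lem}\label{lem:algebraic}
For every algebraic curvature tensor $R$ and every $S$, we have
$\Theta(R+E(S))=\Theta(R)$.
\end{lem}

\begin{proof}
Write $E=E(S)$. We have $\tr(\theta\wedge S)=-s$ and
$\tr(\theta\wedge S\wedge\theta\wedge S)=\theta^i\wedge s\wedge S_i=-s^2$.
Together with $R\wedge\theta=0$, this gives
\[
\tr E=3s,\qquad \tr(R\wedge E)=s\wedge\tr R,\qquad
\tr(E\wedge E)=2s^2+2s^2-s^2=3s^2 .
\]
So adding $E$ to $R$ increases both $\tr R\wedge\tr R$ and $3\tr(R\wedge R)$ by
$6s\wedge\tr R+9s^2$.
\end{proof}

\begin{prop}\label{prop:theta}
The form $\Theta$ is the same for all connections in $[\nabla]$; in particular, it
is $G$-invariant. If $M$ is compact, then $\int_M\Theta=c_1^2-3c_2$.
\end{prop}

\begin{proof}
Let $y=(\Upsilon_1,\Upsilon_2)$, so that $\Upsilon=y\theta$. The change
\eqref{eq:change} adds $\alpha=\Upsilon\,\Id+\theta y$ to $\omega$. Using
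$\omega\wedge\theta=0$, we find
\[
\dd\alpha+\omega\wedge\alpha+\alpha\wedge\omega
=\dd\Upsilon\,\Id-\theta\wedge(\dd y-y\omega),\qquad
\alpha\wedge\alpha=\theta\wedge\Upsilon y .
\]
The row $S=\dd y-y\omega-\Upsilon y$ satisfies $S\wedge\theta=\dd\Upsilon$.
Therefore $\hat R=R+E(S)$, and Lemma~\ref{lem:algebraic} applies.

By Chern-Weil theory, $c_1^2$ is represented by
$-\frac1{4\pi^2}\tr R\wedge\tr R$, and $c_2$ by
$\frac1{8\pi^2}(\tr(R\wedge R)-\tr R\wedge\tr R)$. This gives the value of the
integral.
\end{proof}

We shall use one more description of $\Theta$. There is a unique row $S$ of
$(0,1)$-forms with $3s=-\tr R^{1,1}$, where $R^{1,1}$ is the $(1,1)$-part of $R$.
Put $W=R^{1,1}+E(S)$. Then $\tr W=0$ and $W\wedge\theta=0$, which means that
\begin{equation}\label{eq:Wspace}
W\in(S^2T^*\otimes T)_0\otimes\bar T^* ,
\end{equation}
the subscript denoting the trace-free part. This tensor does not change when some
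$E(S')$ is added to $R$, so it is an invariant of $[\nabla]$. In complex dimension
two, the product of a $(2,0)$-form with a form of type $(2,0)$ or $(1,1)$ is zero.
Hence $\Theta(R)=\Theta(R^{1,1})$, and Lemma~\ref{lem:algebraic} yields
\begin{equation}\label{eq:thetaW}
\Theta(R)=-\frac3{8\pi^2}\re\tr(W\wedge W).
\end{equation}

\subsection{A compactness criterion}

Let $M$ be compact. Then $G$ is a closed subgroup of the Lie group of
biholomorphisms, so it is locally compact and second countable. We write
$f_k\to\infty$ if the sequence $f_k\in G$ has no convergent subsequence.

\begin{lem}\label{lem:proper}
Suppose that, at some point $x$, the $2$-jets of $f_k\in G$ converge to the
$2$-jet of a local biholomorphism. Then $f_k$ converges in $G$.
\end{lem}

\begin{proof}
Let $\mathcal B\to M$ be the principal bundle of pairs consisting of a complex
frame at a point and the value at that point of a connection from $[\nabla]$. It
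carries the canonical Cartan connection of the structure \cite{Yoshimatsu},
\cite[\S2]{CEMN}. This is an absolute parallelism, and it is invariant under the
natural lift of $G$.

By \cite[Ch.~I, Theorem~3.2]{Kobayashi}, the automorphisms of an absolute
parallelism on a connected manifold form a Lie transformation group, and each
orbit map embeds this group as a closed submanifold. The hypothesis says that
$f_k(b)$ converges in $\mathcal B$ for a point $b$ over $x$. So the lifts converge
to an automorphism of the parallelism. The limit commutes with the structure
group and therefore comes from an element of $G$.
\end{proof}

\section{Proof of the inequality (Theorem~\ref{thm:ineq})}\label{sec:ineq}

Let $G$ be non-compact, and assume that the open set
\[
U=\{x\in M:\Theta_x<0\}
\]
is not empty. By Proposition~\ref{prop:theta}, $U$ is $G$-invariant and
$\mu=-\Theta|_U$ is a $G$-invariant volume form on $U$. Its total mass is finite
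because $M$ is compact. Within this section, $\nabla$ is the connection
$\nabla^\mu$ on $U$ and $R$ is its curvature. By Lemma~\ref{lem:volume}, $G$ acts
on $(U,\nabla)$ by affine maps.

\subsection{Recurrence}

Call $x\in U$ \emph{recurrent} if $f_k(x)\to x$ for some sequence $f_k\to\infty$
in $G$.

\begin{lem}\label{lem:rec}
Recurrent points are dense in $U$.
\end{lem}

\begin{proof}
For an open set $B\subset U$ and a compact set $Q\subset G$, the set
\[
A(B,Q)=\{x\in B: f(x)\notin B\text{ for all }f\in G\setminus Q\}
\]
is closed in $B$. As $G$ is non-compact, we can choose $f_1,f_2,\dots\in G$
inductively with $f_a^{-1}f_b\notin Q$ whenever $a\ne b$. The sets $f_a(A(B,Q))$
are pairwise disjoint and have equal measure. Since $\mu(U)<\infty$, this measure
is zero.

Now let $B$ run through a countable base of $U$, and $Q$ through an exhaustion of
$G$ by compact sets. Every point outside the union of the corresponding null sets
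is recurrent.
\end{proof}

\subsection{Stabilisers of the curvature}

Let $H=\{h\in\GL(2,\C):|\det h|=1\}$, regarded as a real algebraic group. We use
two facts on real algebraic groups.
\begin{itemize}
\item In a finite-dimensional real algebraic representation, the orbits of the
group of real points are locally closed \cite[Theorem~3.1.3]{Zimmer}.
Consequently each orbit is homeomorphic, via the orbit map, to the quotient by the
stabiliser.
\item If the group of real points of a linear algebraic group is non-compact, then
it contains a one-parameter group $\exp(tN)$, where $N\ne0$ is nilpotent or
diagonalisable over $\R$. Indeed, either the unipotent radical is non-trivial, or
the group is reductive and contains a split torus \cite{BT}.
\end{itemize}

\begin{lem}\label{lem:stab}
Let $x\in U$ be recurrent. Then $T_xM$ has a complex basis in which the maps
$\diag(e^t,e^{-t})$, $t\in\R$, fix both $R_x$ and $(\nabla R)_x$.
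\end{lem}

\begin{proof}
Near $x$, choose a smooth complex frame $(e_1,e_2)$ with
$\mu(e_1,Je_1,e_2,Je_2)=1$. Let $\tau(y)$ be the array of components of
$(R,\nabla R)$ at $y$ in this frame, and let $H_x\subset H$ be the stabiliser of
$\tau(x)$.

Take $f_k\to\infty$ with $f_k(x)\to x$, and let $h_k$ be the matrix of $\dd f_k$
at $x$. Since $f_k$ preserves $\mu$ and $\nabla$, we have
\[
h_k\in H,\qquad h_k\cdot\tau(x)=\tau(f_k(x))\longrightarrow\tau(x).
\]
By the first fact above, $h_k=h_k'h_k''$ with $h_k'\to\Id$ and $h_k''\in H_x$.

Suppose $H_x$ is compact. Then a subsequence of $h_k$ converges in $H$. The
$2$-jet of an affine map is a continuous function of its $1$-jet, so the $2$-jets
of this subsequence of $f_k$ converge at $x$. This contradicts
Lemma~\ref{lem:proper}. Hence $H_x$ is non-compact.

By the second fact, $H_x$ contains $\exp(tN)$ with $N\neq0$ nilpotent or
diagonalisable over $\R$. In the nilpotent case Lemma~\ref{lem:unipotent} gives
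$\Theta_x=0$, which is false on $U$. So $N$ is complex linear with real
eigenvalues. Their sum is zero because $\exp(tN)\in H$, and the claim follows
after rescaling $N$.
\end{proof}

\subsection{Local symmetry and the end of the proof}

\begin{lem}\label{lem:symmetric}
We have $\nabla R=0$ on $U$.
\end{lem}

\begin{proof}
Let $x$ be recurrent. The group $\diag(e^t,e^{-t})$ from Lemma~\ref{lem:stab} acts
on the real vector spaces $T_xM$ and $T_x^*M$ with weights $\pm1$. The tensor
$\nabla R$ has five indices, so all weights of the space containing it are odd. A
fixed vector in this space is zero. Thus $\nabla R$ vanishes at recurrent points,
and by Lemma~\ref{lem:rec} everywhere on $U$.
\end{proof}

Fix a recurrent point $x$. The tensor $R_x$ has three properties.
\begin{itemize}
\item By Lemma~\ref{lem:stab}, it is fixed by $\diag(e^t,e^{-t})$.
\item By Lemma~\ref{lem:symmetric} and the Ricci identity, it is annihilated by
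every endomorphism $R_x(X,Y)$.
\item Since $\nabla\mu=0$, it satisfies $\re\tr R_x=0$.
\end{itemize}
Proposition~\ref{prop:sign} now gives $\Theta_x\ge0$, contrary to $x\in U$.
Therefore $U$ is empty, and Theorem~\ref{thm:ineq} is proved. \qed

\section{Proof of the Yano-Obata conjecture (Theorem~\ref{thm:YO})}\label{sec:YO}

\subsection{Scheme of the proof}

If $G$ is compact, then averaging gives an invariant volume form, and
Lemma~\ref{lem:volume} gives an invariant connection. If $G$ is non-compact, then
$c_1^2\ge3c_2$ by Theorem~\ref{thm:ineq}. We first list the surfaces for which
this holds. Unless another source is named, facts about surfaces are taken from
\cite{BHPV}, and $\kappa$ denotes the Kodaira dimension.

\begin{lem}\label{lem:list}
A compact connected complex surface with $c_1^2\ge3c_2$ belongs to one of the
following classes:
\begin{enumerate}
\item[(a)] minimal surfaces with $\kappa\ge0$;
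\item[(b)] Hopf and Inoue surfaces;
\item[(c)] surfaces birationally ruled over a curve of positive genus;
\item[(d)] $\C P^2$.
\end{enumerate}
\end{lem}

\begin{proof}
A minimal surface with $\kappa\geq0$ satisfies $c_1^2\le3c_2$. For
$\kappa\in\{0,1\}$ this holds because $c_1^2=0\le c_2$, and for $\kappa=2$ it is
the Bogomolov-Miyaoka-Yau inequality. A blow-up lowers $c_1^2-3c_2$ by $4$. So if
$\kappa\ge0$, we are in case (a).

If $\kappa=-\infty$, then by the Enriques-Kodaira classification the surface is
rational, belongs to (c), or has $b_1=1$. A rational surface satisfies
$c_1^2-3c_2=12-4c_2$, and $c_2\ge4$ unless it is $\C P^2$. If $b_1=1$, then
$c_2=b_2=-c_1^2$, so the hypothesis forces $b_2=0$. A surface with
$\kappa=-\infty$, $b_1=1$ and $b_2=0$ is a Hopf or an Inoue surface. This is
Bogomolov's theorem \cite{Bogomolov}, for which see also \cite{LYZ,Teleman}.
\end{proof}

In \S\ref{ssec:volume} we show that in cases (a) and (b) the complex structure
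alone selects a connection in each class. In \S\ref{ssec:ruled} we show that $G$
is compact in case (c). Case (d) is treated in \S\ref{ssec:plane}, and the
results are put together in \S\ref{ssec:end}.

\subsection{Surfaces with a canonical volume form}\label{ssec:volume}

\begin{prop}\label{prop:ab}
In cases {\rm(a)} and {\rm(b)}, $G$ preserves a connection from $[\nabla]$.
\end{prop}

\begin{proof}
Let $\tilde M$ be the universal cover, and let $\tilde G$ be the group of all
lifts of elements of $G$; it contains the deck group $\pi_1(M)$. It suffices to
find a volume form on $\tilde M$ that each element of $\tilde G$ multiplies by a
constant. The connection given by Lemma~\ref{lem:volume} is then
$\tilde G$-invariant, so it descends to a $G$-invariant connection on $M$.

\smallskip
\emph{Minimal surfaces with $\kappa\ge0$.} Some positive power $K^m$ of the
canonical bundle is generated by global sections. For $\kappa=0$ a power of $K$ is
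trivial, for $\kappa=1$ this follows from the canonical bundle formula, and for
$\kappa=2$ it is the theorem on pluricanonical maps.

The linear action of $G$ on $H^0(M,K^m)$ preserves the set
$\{\sigma:\int_M|\sigma|^{2/m}\le1\}$, which is a compact neighbourhood of zero.
So the image of $G$ has compact closure and preserves a hermitian inner product.
If $\sigma_1,\dots,\sigma_r$ is an orthonormal basis, then
$\bigl(\sum_j|\sigma_j|^2\bigr)^{1/m}$ is a smooth positive $G$-invariant volume
form on $M$.

\smallskip
\emph{Hopf surfaces.} By Kodaira \cite{Kodaira}, we may identify $\tilde M$ with
$\C^2\setminus\{0\}$ so that $\pi_1(M)$ has a cyclic subgroup of finite index
generated by a contraction
\[
\gamma(z,w)=(\alpha z+\lambda w^m,\beta w),\qquad 0<|\alpha|\le|\beta|<1 .
\]
Its Jacobian is the constant $\alpha\beta$. The group $\pi_1(M)$ is finitely
generated, so it has only finitely many subgroups of the same index as
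$\langle\gamma\rangle$. Their intersection is a characteristic subgroup of the
form $\langle\delta\rangle$, where $\delta=\gamma^k$ with $k\ge1$.

Let $F\in\tilde G$. Then $F\circ\delta=\delta^{\pm1}\circ F$. By Hartogs' theorem,
$F$ and $F^{-1}$ extend to mutually inverse holomorphic maps of $\C^2$. The chain
rule gives
\[
(\Jac F\circ\delta)\,(\alpha\beta)^k=(\alpha\beta)^{\pm k}\Jac F .
\]
Evaluation at the origin shows that the sign is $+$. Hence
$\Jac F=\Jac F\circ\delta^j$ for all $j$, and letting $j\to\infty$ we see that
$\Jac F$ is constant. So the Euclidean volume form has the required property.

\smallskip
\emph{Inoue surfaces.} Here $\tilde M=\HH\times\C$ with coordinates $(w,z)$, where
$\HH$ is the upper half-plane. The deck group preserves $\mu=(\im w)^{-k}\mu_0$,
where $\mu_0$ is the Euclidean volume form, $k=1$ for the surfaces $S_M$, and
$k=2$ for the surfaces $S^\pm$. This is read off from the generators in
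\cite{Inoue}.

Let $F\in\tilde G$. By Liouville's theorem, the first components of $F$ and
$F^{-1}$ do not depend on $z$. So the first component of $F$ is an automorphism
$\phi(w)$ of $\HH$. Since $\im\phi(w)=|\phi'(w)|\im w$, we obtain
\[
\log\frac{F^*\mu}{\mu}=2\log|\Jac F|-k\log|\phi'| .
\]
This function is pluriharmonic. It descends to the compact surface $M$, because
$\mu$ and $F^*\mu$ do. By the maximum principle it is constant.
\end{proof}

\subsection{Irrational ruled surfaces}\label{ssec:ruled}

\begin{prop}\label{prop:ruled}
In case {\rm(c)}, the group $G$ is compact.
\end{prop}

There is a holomorphic map $\pi:M\to C$ onto a curve of positive genus whose
fibres are connected unions of rational curves. Over the complement $C^0$ of the
finite set of critical values, $\pi$ is a holomorphic $\C P^1$-bundle. We write
$F_u=\pi^{-1}(u)$ and $M^0=\pi^{-1}(C^0)$.

Every rational curve in $M$ lies in a fibre, so each $f\in G$ induces an
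automorphism $\bar f$ of $C$. The group $\Aut(C)$ is compact, and we fix a
hermitian metric on $C$ invariant under it. The maps $\bar f$ preserve the
distance to the set of critical values. Hence the $G$-orbit of a point of $C^0$
has compact closure in $C^0$.

Fix also a hermitian metric on $M$, and for $u\in C^0$ put
\[
L(u)=\sup_{f\in G}\ \max_{x\in F_u}\bigl\|\dd f|_{T_xF_u}\bigr\|\in(0,\infty].
\]

\begin{lem}\label{lem:dense}
If $G$ is non-compact, then $L=\infty$ on a dense subset of $C^0$.
\end{lem}

\begin{proof}
Suppose $L$ is finite on a non-empty open set. It is lower semicontinuous, so by
Baire's theorem it is bounded on a disc $\Delta\subset C^0$.

Let $f_k$ be any sequence in $G$. After passing to a subsequence, $\bar f_k$
converges in $\Aut(C)$. After shrinking $\Delta$, we can use fixed local
trivialisations to write, for large $k$,
\[
f_k(u,z)=\bigl(\bar f_k(u),\,m_k(u)z\bigr),\qquad
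m_k:\Delta\to\PGL(2,\C)\ \text{ holomorphic}.
\]
The M\"obius maps $m_k(u)$ have uniformly bounded spherical derivative, so they lie
in a fixed compact subset of $\PGL(2,\C)$. By Montel's theorem, a subsequence of
$m_k$ converges locally uniformly together with its derivatives. By
Lemma~\ref{lem:proper}, the corresponding subsequence of $f_k$ converges in $G$.
Thus $G$ is compact.
\end{proof}

By a \emph{fibrewise $2$-form} we mean a continuous section over $M^0$ of the
complexified bundle $\Lambda^2(\ker\dd\pi)^*$.

\begin{lem}\label{lem:fibreform}
If $G$ is non-compact, then every $G$-invariant fibrewise $2$-form $\eta$ is zero.
\end{lem}

\begin{proof}
Let $L(u)=\infty$, and choose $f_k\in G$ whose derivatives along $F_u$ have maximal
norm tending to infinity. We may assume that $\bar f_k(u)$ converges in $C^0$. In
a trivialisation near the limit, the restrictions $f_k|_{F_u}$ are M\"obius maps
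leaving every compact subset of $\PGL(2,\C)$. After passing to a subsequence,
they converge to a constant locally uniformly outside one point of $F_u$, and
their derivatives tend to zero there.

The form $\eta$ is bounded near the limit fibre, and $\eta=f_k^*\eta$. So $\eta$
vanishes on $F_u$ minus a point. The claim follows from Lemma~\ref{lem:dense} by
continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ruled}]
Assume that $G$ is non-compact, and take any $\nabla\in[\nabla]$. For vector fields
$X,Y$ tangent to the fibres, put $b(X,Y)=\dd\pi(\nabla_XY)$. This expression is
tensorial and symmetric. It is complex linear in $Y$, hence complex bilinear, and
by \eqref{eq:change} it depends only on $[\nabla]$. Therefore
\[
\eta(X,JX)=|b(X,X)|
\]
defines a $G$-invariant fibrewise $2$-form. By Lemma~\ref{lem:fibreform} we have
$b=0$, i.e., all regular fibres are totally geodesic.

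It follows that $\nabla$ induces connections on the tangent bundle $TF$ and on the
normal bundle $\nu$ of each regular fibre $F$. Under \eqref{eq:change}, the first
of them changes by $2\Upsilon|_F$ and the second by $\Upsilon|_F$. So the induced
connection on $TF\otimes\nu^{-2}$ depends only on $[\nabla]$. Its curvature is a
$G$-invariant fibrewise $2$-form, and it vanishes by Lemma~\ref{lem:fibreform}.
But $\nu$ is trivial and $F\cong\C P^1$, so $TF\otimes\nu^{-2}$ has degree $2$.
This is a contradiction.
\end{proof}

\subsection{The projective plane}\label{ssec:plane}

The next argument is of the kind used in \cite{NO,MN}: an invariant tensor is
pulled back along a contracting sequence.

\begin{prop}\label{prop:plane}
If $M=\C P^2$ and $G$ is non-compact, then $[\nabla]$ is the standard structure.
\end{prop}

\begin{proof}
The difference between $\nabla$ and the Fubini-Study connection is a smooth
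section of $S^2T^*\otimes T$. Let $\Pi$ be its trace-free part. By
\eqref{eq:change}, $\Pi$ depends only on the two classes, and it vanishes if and
only if they coincide. The group $G$ is a closed subgroup of $\PGL(3,\C)$, which
preserves the standard class. Hence $\Pi$ is $G$-invariant.

Take $f_k\to\infty$ in $G$, and write the singular value decomposition
\[
f_k=u_ka_kv_k,\qquad u_k,v_k\in\mathrm{PU}(3),\qquad a_k=\diag(1,p_k,q_k),
\]
with $1\ge p_k\ge q_k>0$ and $q_k\to0$. Replacing $f_k$ by $f_k^{-1}$ replaces
$(p_k,q_k)$ by $(q_k/p_k,q_k)$, and hence $p_k^2/q_k$ by its reciprocal. So we may
assume that $p_k^2\le q_k$; in particular $p_k\to0$. Passing to a subsequence, we
may also assume that $u_k\to u$, $v_k\to v$, and that $p_k^2/q_k$ converges.

Invariance of $\Pi$ means that
\begin{equation}\label{eq:pull}
(v_k^{-1})^*\Pi=a_k^*(u_k^*\Pi).
\end{equation}
In the affine chart $[1:z^1:z^2]$ we have $a_k(z)=(p_kz^1,q_kz^2)\to0$. The
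pull-back by $a_k$ evaluates a tensor at $a_k(z)$ and multiplies its components by
constants. For the component with upper index $2$ and lower indices $1,1$, the
constant is $p_k^2/q_k$. For all other components it is at most $p_k$. Letting
$k\to\infty$ in \eqref{eq:pull}, we obtain on the whole chart
\[
(v^{-1})^*\Pi=c\,\dd z^1\otimes\dd z^1\otimes\frac{\D}{\D z^2},\qquad c\in\C .
\]
In the coordinates $y^1=1/z^1$, $y^2=z^2/z^1$, the right-hand side equals
$c\,(y^1)^{-3}\,\dd y^1\otimes\dd y^1\otimes\D/\D y^2$. The left-hand side is
smooth across $y^1=0$. Therefore $c=0$ and $\Pi=0$.
\end{proof}

\subsection{Proofs of the main statements}\label{ssec:end}

\begin{proof}[Proof of Theorem~\ref{thm:YO}]
We may assume that $G$ is non-compact. By Theorem~\ref{thm:ineq}, the surface
belongs to one of the classes of Lemma~\ref{lem:list}.
Proposition~\ref{prop:ruled} excludes (c). In cases (a) and (b),
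Proposition~\ref{prop:ab} gives an invariant connection. In case (d), the
structure is standard by Proposition~\ref{prop:plane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Again only (a), (b) and (d) can occur, and in case (d) the structure is standard.
Surfaces of general type have finite automorphism group, so in case (a) we have
$\kappa\in\{0,1\}$. Then $0=c_1^2\ge3c_2\ge0$, whence $c_2=0$. Finally,
$c_1^2=c_2=0$ in case (b), while $c_1^2=9$ and $c_2=3$ for $\C P^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Symmetrising $D$ does not change its geodesics, so we may assume that $D$ is
torsion-free. Extend $D$ complex linearly. In holomorphic coordinates, define
$\Gamma^i_{jk}$ by requiring that $\Gamma^i_{jk}\D_i$ be the $(1,0)$-part of
$D_{\D_j}\D_k$. Under holomorphic changes of coordinates these functions transform
as Christoffel symbols. So they define a torsion-free complex connection $\nabla$.

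Two torsion-free connections with the same unparameterised geodesics differ by
$\psi(X)Y+\psi(Y)X$ for a real $1$-form $\psi$. The associated complex connections
then satisfy \eqref{eq:change} with $\Upsilon=\psi^{1,0}$. Hence the group in
question is a closed subgroup of $\Aut(M,J,[\nabla])$, and the latter is compact
by Theorem~\ref{thm:compact}.

K3 and Enriques surfaces have $c_1^2=0<c_2$ and no non-zero holomorphic vector
fields. For them the group is compact and discrete, hence finite.
\end{proof}

\appendix
\section{Curvature tensors with non-compact stabiliser}\label{app}

In this appendix, $R$ is an algebraic curvature tensor on a two-dimensional complex
vector space $T$, in the sense of \S\ref{ssec:theta}.

\begin{lem}\label{lem:unipotent}
If $R$ is fixed by $\exp(tN)$, $t\in\R$, where $N\neq0$ is a nilpotent complex
endomorphism, then $\Theta(R)=0$.
\end{lem}

\begin{proof}
Choose a basis in which
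$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and consider the
corresponding subgroup $\SL(2,\R)\subset\GL(T)$. As complex representations of this
subgroup, $T$, $T^*$ and $\bar T^*$ are all isomorphic to the standard
representation $V=\C^2$. So the space \eqref{eq:Wspace} is isomorphic to
\[
S^3V\otimes V\cong S^4V\oplus S^2V .
\]
The tensor $W$ depends equivariantly on $R$, so it is annihilated by $N$. It is
therefore a sum of highest weight vectors, of weights $4$ and $2$. Consequently
$\diag(e^{-t},e^{t})\cdot W\to0$ as $t\to+\infty$.

The group $\SL(2,\R)$ acts trivially on $4$-forms, so $\tr(W\wedge W)$ is constant
along this orbit and must be zero. It remains to apply \eqref{eq:thetaW}.
\end{proof}

\begin{prop}\label{prop:sign}
Suppose that
\begin{enumerate}
\item $R$ is fixed by $\diag(e^t,e^{-t})$, $t\in\R$, in some complex basis
$e_1,e_2$;
\item each endomorphism $R(X,Y)$, $X,Y\in T$, annihilates the tensor $R$;
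\item $\re\tr R=0$.
\end{enumerate}
Then $\Theta(R)\ge0$.
\end{prop}

\begin{proof}
Let $\theta^1,\theta^2$ be the dual basis. The tensor $R$ has no $(0,2)$-part, so
condition (1) has the following consequences.
\begin{itemize}
\item The entries $R^1_1$ and $R^2_2$ are linear combinations of
$\theta^1\wedge\theta^2$, $\theta^1\wedge\bar\theta^2$ and
$\theta^2\wedge\bar\theta^1$.
\item The entry $R^1_2$ is a multiple of $\theta^1\wedge\bar\theta^1$.
\item The entry $R^2_1$ is a multiple of $\theta^2\wedge\bar\theta^2$.
\end{itemize}

If $R^1_2\ne0$, then $R(e_1,ie_1)$ is a non-zero strictly upper triangular matrix.
By (2), the one-parameter group it generates fixes $R$, and
Lemma~\ref{lem:unipotent} gives $\Theta(R)=0$. The case $R^2_1\ne0$ is the same,
with $R(e_2,ie_2)$ in place of $R(e_1,ie_1)$.

So we may assume that $R$ is diagonal. The identity $R\wedge\theta=0$ then reads
$R^1_1\wedge\theta^1=R^2_2\wedge\theta^2=0$. Hence
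\[
R^1_1=\theta^1\wedge(a\theta^2+b\bar\theta^2),\qquad
R^2_2=\theta^2\wedge(a'\theta^1+b'\bar\theta^1)
\]
with $a,a',b,b'\in\C$. The $(1,1)$-part of $\tr R+\overline{\tr R}$ is
\[
(b-\bar b')\,\theta^1\wedge\bar\theta^2+(b'-\bar b)\,\theta^2\wedge\bar\theta^1,
\]
so (3) gives $b'=\bar b$.

Both diagonal entries are decomposable, and therefore $\tr(R\wedge R)=0$. On the
other hand,
\[
\tr R\wedge\tr R=2R^1_1\wedge R^2_2
=2|b|^2\,\theta^1\wedge\bar\theta^2\wedge\theta^2\wedge\bar\theta^1
=2|b|^2\,(i\theta^1\wedge\bar\theta^1)\wedge(i\theta^2\wedge\bar\theta^2).
\]
The last product is a positive $4$-form, so $\Theta(R)\ge0$ by \eqref{eq:theta}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldape} T. Aldape, \emph{Failure of Lichnerowicz-type result in parabolic
geometries of real rank at least $3$}, arXiv:2509.12542.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex
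surfaces}, 2nd ed., Springer, 2004.

\bibitem{BFL} Y. Benoist, P. Foulon, F. Labourie, \emph{Flots d'Anosov \`a
distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. 5 (1992).

\bibitem{Bogomolov} F. A. Bogomolov, \emph{Classification of surfaces of class
$\mathrm{VII}_0$ with $b_2=0$}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

\bibitem{BMMR} A. V. Bolsinov, V. S. Matveev, T. Mettler, S. Rosemann,
\emph{Four-dimensional K\"ahler metrics admitting c-projective vector fields},
arXiv:1311.0517.

\bibitem{BMR} A. V. Bolsinov, V. S. Matveev, S. Rosemann, \emph{Local normal forms
for c-projectively equivalent metrics and proof of the Yano-Obata conjecture in
arbitrary signature. Proof of the projective Lichnerowicz conjecture for
Lorentzian metrics}, arXiv:1510.00275.

\bibitem{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27
(1965).

\bibitem{CEMN} D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev, K. Neusser,
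\emph{C-projective geometry}, Mem. Amer. Math. Soc. 267 (2020), arXiv:1512.04516.

\bibitem{CCM} J. S. Case, S. N. Curry, V. S. Matveev, \emph{On the Lichnerowicz
conjecture for CR manifolds with mixed signature}, C. R. Math. Acad. Sci. Paris
356 (2018).

\bibitem{Erickson} J. W. Erickson, \emph{Higher rank parabolic geometries with
essential automorphisms and nonvanishing curvature}, arXiv:2202.08881.

\bibitem{Fr07} C. Frances, \emph{Sur le groupe d'automorphismes des g\'eom\'etries
paraboliques de rang $1$}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{Fr15} C. Frances, \emph{About pseudo-Riemannian Lichnerowicz conjecture},
Transform. Groups 20 (2015).

\bibitem{Gromov} M. Gromov, \emph{Rigid transformations groups}, in:
G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988.

\bibitem{Gunning} R. C. Gunning, \emph{On uniformization of complex manifolds: the
role of connections}, Princeton University Press, 1978.

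\bibitem{Inoue} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent.
Math. 24 (1974).

\bibitem{Kanai} M. Kanai, \emph{Geodesic flows of negatively curved manifolds with
smooth stable and unstable foliations}, Ergodic Theory Dynam. Systems 8 (1988).

\bibitem{Kobayashi} S. Kobayashi, \emph{Transformation groups in differential
geometry}, Springer, 1972.

\bibitem{KO} S. Kobayashi, T. Ochiai, \emph{Holomorphic projective structures on
compact complex surfaces}, Math. Ann. 249 (1980).

\bibitem{Kodaira} K. Kodaira, \emph{On the structure of compact complex analytic
surfaces II, III}, Amer. J. Math. 88 (1966) and 90 (1968).

\bibitem{Ferrand} J. Lelong-Ferrand, \emph{Transformations conformes et
quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl.
Sci. M\'em. 39 (1971).

\bibitem{LYZ} J. Li, S.-T. Yau, F. Zheng, \emph{On projectively flat Hermitian
manifolds}, Comm. Anal. Geom. 2 (1994).

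\bibitem{MR} V. S. Matveev, S. Rosemann, \emph{Proof of the Yano-Obata conjecture
for h-projective transformations}, J. Differential Geom. 92 (2012).

\bibitem{MN} K. Melnick, K. Neusser, \emph{Strongly essential flows on irreducible
parabolic geometries}, Trans. Amer. Math. Soc. 368 (2016), arXiv:1410.4647.

\bibitem{NO} T. Nagano, T. Ochiai, \emph{On compact Riemannian manifolds admitting
essential projective transformations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 33
(1986).

\bibitem{Obata} M. Obata, \emph{The conjectures on conformal transformations of
Riemannian manifolds}, J. Differential Geom. 6 (1971).

\bibitem{Teleman} A. Teleman, \emph{Projectively flat surfaces and Bogomolov's
theorem on class $\mathrm{VII}_0$ surfaces}, Internat. J. Math. 5 (1994).

\bibitem{Yoshimatsu} Y. Yoshimatsu, \emph{H-projective connections and
H-projective transformations}, Osaka J. Math. 15 (1978).

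\bibitem{Zimmer} R. J. Zimmer, \emph{Ergodic theory and semisimple groups},
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
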